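\documentclass{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathsf D}
\newcommand{\G}{\mathsf G}
\newcommand{\level}{\operatorname{level}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Gpd}{\operatorname{Gpd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\hh}{\operatorname{H}}
\newcommand{\cc}{\operatorname{C}}

\begin{document}

\title{Level and Gorenstein projective dimension without ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Awadalla and Marley proved that the level of a nonzero complex $M$ with
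respect to the Gorenstein projective modules is at least
$\Gpd M-\sup M+1$. We prove this by a short induction on the level, with no
ghost maps, no special resolutions and no vanishing of higher Ext. The only
property of Gorenstein projective modules that we use is that they form a
resolving class. The inequality therefore holds for every resolving
subcategory, which removes a hypothesis from a theorem of Mifune.
\end{abstract}

\maketitle

\section{Introduction}

The level of a complex, introduced in \cite{ABIM}, counts the steps needed to
build it from a given class of objects by mapping cones. Let $R$ be a
commutative ring, $\G$ the class of Gorenstein projective $R$-modules, and
$\widetilde\G$ the class of finitely generated ones. The main theorem of
Awadalla and Marley \cite[Theorem 3.3]{AM} is the following.

\begin{thmA}
For every nonzero $M\in\D_+(R)$,
\[
\level^{\G}M\ \ge\ \Gpd_RM-\sup M+1 .
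\]
If $R$ is Noetherian and $M$ has degreewise finitely generated homology, the
same bound holds for $\level^{\widetilde\G}M$.
\end{thmA}

When $\sup M=\infty$ the level is infinite, and the inequality is read as
trivially true.

\subsection*{Previous work}
For projective modules in place of $\G$, bounds of this kind are due to
J.\,D.~Christensen \cite{C} and to Altmann, Grifo, Monta\~no, Sanders and Vu
\cite{AGMSV}. When $M$ is a module, Theorem~A can also be deduced from work
of Aihara and Takahashi \cite{AT}, as noted in \cite{AM}.

The proof for complexes in \cite{AM} has five steps.
\begin{enumerate}
\item Finite level implies finite Gorenstein projective dimension.
\item A theorem of Christensen and Iyengar \cite{CI} replaces $M$ by a finite
resolution that is projective except in degree $\sup M$.
\item By an Ext vanishing theorem, the truncation maps of this resolution
from degree $\sup M$ on are $\G$-ghost.
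\item Their composite is nonzero. This takes a splitting lemma, a lemma
comparing Ext groups along quasi-isomorphisms, and the syzygy criterion for
$\Gpd$.
\item Kelly's Ghost Lemma \cite{K} gives the bound.
\end{enumerate}
The most general version known to us is due to Mifune
\cite[Theorem 1.3]{M}, whose proof follows the same plan. It applies to a
resolving subcategory $\X$ of an abelian category with enough projectives,
under an extra condition that makes step (2) possible:
\begin{itemize}
\item[(A)] for each $X\in\X$ there is an exact sequence
$0\to X\to W\to X'\to0$ with $W,X'\in\X$ and $\Ext^{>0}(\X,W)=0$.
\end{itemize}

\subsection*{What is new}
We keep only the routine facts behind step (1), which are proved in
Lemma~\ref{closed}. Steps (2)--(5) are replaced by a single induction,
Proposition~\ref{factor}. Besides being shorter, the argument does not need
condition (A). Writing $\dim_\X$ for resolution dimension, we obtain:

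\begin{thmB}
Let $\X$ be any resolving subcategory of an abelian category $\A$ with enough
projectives. For every nonzero $M\in\D_+(\A)$,
\[
\dim_\X M\ \le\ \sup M+\level^\X M-1 .
\]
\end{thmB}

The idea is as follows. An object of level $\ell$ is built from $\ell$ layers
of shifted objects of $\X$, and the shifts may be arbitrarily large. But a
morphism from it to a complex with no homology above degree $s$ kills the
part of the first layer above degree $s$. After we cone off the rest of that
layer, the target has no homology above degree $s+1$, so the second layer
matters only up to degree $s+1$, and so on. Thus the morphism factors through
an object built in degrees at most $s+\ell-1$. We apply this to the identity
of $M$.

Factoring a morphism through a smaller object one layer at a time is a device
familiar from the study of compact objects \cite{BV,R}. Here a bound on
homological degree takes the place of compactness.

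\section{Definitions}

Let $\A$ be an abelian category with enough projectives; for Theorem~A it is
the category of $R$-modules. Throughout, $\X\subseteq\A$ is a
\emph{resolving} subcategory: it is full, contains the projectives, and is
closed under direct summands, extensions and kernels of epimorphisms.

Complexes are graded homologically, and
$\sup M=\sup\{i\mid\hh_i(M)\ne0\}$. We work in the derived category
$\D_+=\D_+(\A)$ of complexes with $\hh_i=0$ for $i\ll0$. Each object of
$\D_+$ is isomorphic to a bounded below complex $P$ of projectives, called a
\emph{projective resolution} of it. Morphisms out of $P$ in $\D_+$ are chain
maps up to homotopy. For any complex $N$ put
\[
\cc_n(N)=\coker(N_{n+1}\to N_n),\qquad
\tau_nN=(0\to\cc_n(N)\to N_{n-1}\to N_{n-2}\to\cdots).
\]
The natural map $N\to\tau_nN$ is a quasi-isomorphism if $\sup N\le n$. Hence
\begin{equation}\label{van}
\Hom_{\D_+}(\Sigma^iA,N)=0\qquad\text{for }A\in\A\text{ and }i>\sup N,
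\end{equation}
because $\Sigma^iA$ has a projective resolution in degrees $\ge i$, while
$N\simeq\tau_{i-1}N$.

Write $\X_n$ for the class of objects of $\D_+$ isomorphic to a bounded
complex of objects of $\X$ that is zero in degrees $>n$. Then
$\X_{n-1}\subseteq\X_n$, and $\sup Y\le n$ for $Y\in\X_n$. The
\emph{resolution dimension} of $M$ is $\dim_\X M=\inf\{n\mid M\in\X_n\}$.
For $\X=\G$ this is the definition of $\Gpd_RM$ used in \cite{AM}.

Let $\thick^0$ consist of the zero objects, and $\thick^1$ of the direct
summands of finite sums $\bigoplus_i\Sigma^iX_i$ with $X_i\in\X$. For
$\ell\ge2$, let $\thick^\ell$ consist of the direct summands of objects $E$
that fit in an exact triangle
\begin{equation}\label{layer}
E'\xrightarrow{\,u\,}E\xrightarrow{\,v\,}B\longrightarrow\Sigma E',
\qquad E'\in\thick^{\ell-1},\quad B\in\thick^1 .
\end{equation}
This description is also valid for $\ell=1$. The \emph{level} of $M$ is
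$\level^\X M=\inf\{\ell\mid M\in\thick^\ell\}$. Objects of finite level have
bounded homology, so it makes no difference whether levels are computed in
the bounded, bounded below or unbounded derived category.

\section{The proof}

The first lemma is standard; compare \cite[Theorem 3.1]{CFH} and
\cite[Section 3]{M}. We prove it to keep the argument self-contained.

\begin{lemma}\label{closed}
The class $\X_n$ is closed under direct summands. If
$Y'\to Y\to Y''\to\Sigma Y'$ is an exact triangle with $Y',Y''\in\X_n$, then
$Y\in\X_n$.
\end{lemma}

\begin{proof}
For a bounded below complex $P$ of projectives, we claim that
\begin{equation}\label{syz}
P\in\X_n\iff\sup P\le n\ \text{ and }\ \cc_n(P)\in\X .
\end{equation}
For ``$\Leftarrow$'', use $P\simeq\tau_nP$. For ``$\Rightarrow$'', take a
quasi-isomorphism $P\to X$, where $X$ is a bounded complex in $\X$ that is
zero above degree $n$. It induces a quasi-isomorphism $\tau_nP\to X$, whose
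cone is a bounded exact sequence
\[
0\to\cc_n(P)\to P_{n-1}\oplus X_n\to P_{n-2}\oplus X_{n-1}\to\cdots\to0 .
\]
Working from the right, closure under kernels of epimorphisms gives
$\cc_n(P)\in\X$.

Closure under summands follows from \eqref{syz}, since homology and $\cc_n$
are additive. For the triangle, let $P'$ and $P''$ be projective resolutions
of $Y'$ and $Y''$. The cone $P$ of a chain map $\Sigma^{-1}P''\to P'$
representing the connecting morphism resolves $Y$, and
$0\to P'\to P\to P''\to0$ is exact. Thus $\sup P\le n$. Deleting the terms of
degree $<n$ and taking homology gives an exact sequence
\[
0=\hh_{n+1}(P'')\to\cc_n(P')\to\cc_n(P)\to\cc_n(P'')\to0 .
\]
As $\X$ is closed under extensions, \eqref{syz} gives $Y\in\X_n$.
\end{proof}

\begin{proposition}\label{factor}
Let $s$ be an integer. If $E\in\thick^\ell$ and $\sup N\le s$, then every
morphism $f\colon E\to N$ factors through an object of $\X_{s+\ell-1}$.
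\end{proposition}

\begin{proof}
Induct on $\ell$. If $\ell=0$, then $f$ factors through $0$. Let $\ell\ge1$
and put $n=s+\ell-1\ge s$. The assertion passes from $E$ to its direct
summands, so we may assume that $E$ fits in a triangle \eqref{layer}.

By induction, $fu$ factors through a morphism $Y'\to N$ with
$Y'\in\X_{n-1}$. Complete this morphism to an exact triangle
\[
Y'\longrightarrow N\xrightarrow{\,p\,}N'\longrightarrow\Sigma Y' .
\]
Then $\sup N'\le\max\{\sup N,\ \sup Y'+1\}\le n$. Since $pfu=0$, we have
$pf=hv$ for some $h\colon B\to N'$.

As $B\in\thick^1$, the morphism $h$ factors through a finite sum
$\bigoplus_i\Sigma^iX_i$ with $X_i\in\X$. By \eqref{van}, the summands with
$i>n$ map to $N'$ by zero. So $h$ factors through a morphism $Y''\to N'$,
where $Y''=\bigoplus_{i\le n}\Sigma^iX_i\in\X_n$. Complete this morphism to
an exact triangle
\[
Y''\longrightarrow N'\xrightarrow{\,q\,}N''\longrightarrow\Sigma Y'' .
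\]

Now $qpf=qhv=0$, so $f$ factors through
$Y=\Sigma^{-1}\operatorname{cone}(qp)$. The octahedral axiom for the
composite $qp$ gives an exact triangle $Y'\to Y\to Y''\to\Sigma Y'$. Hence
$Y\in\X_n$ by Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $\ell=\level^\X M$ is finite. Then $s=\sup M$ is an
integer. By Proposition~\ref{factor}, the identity of $M$ factors through an
object of $\X_{s+\ell-1}$. So $M$ is a direct summand of that object, and
$M\in\X_{s+\ell-1}$ by Lemma~\ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Over any ring, the class $\G$ contains the projective modules and is closed
under direct summands, extensions and kernels of epimorphisms
\cite[Theorem 2.5]{H}. Theorem~B with $\X=\G$ gives the first assertion. The
second follows, because $\widetilde\G\subseteq\G$ implies
$\level^{\widetilde\G}M\ge\level^\G M$.
\end{proof}

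\section{Complements}

Nothing in this section is needed for Theorems A and B. We first check that
condition (A) is a real restriction.

\begin{example}
Let $R$ be a commutative Noetherian local ring with a nonzerodivisor $x$ in
its maximal ideal, and let $\A$ be the category of finitely generated
$R$-modules. The modules of projective dimension at most $1$ form a resolving
subcategory $\X$ that contains $R/xR$. By Nakayama's lemma,
$\Ext^1_R(R/xR,W)\cong W/xW$ is nonzero for every nonzero $W\in\A$. So (A)
fails, while Theorem~B applies.
\end{example}

Proposition~\ref{factor} also extends the lower bound from gaps in homology,
proved for projective modules in \cite{AGMSV}, to every resolving
subcategory.

\begin{corollary}\label{gap}
Let $P$ be a bounded below complex of projectives with
$\level^\X P\le\ell$, where $\ell\ge1$. If $\hh_i(P)=0$ for $s<i<s+\ell$,
then $\cc_{s+\ell-1}(P)\in\X$.
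\end{corollary}

\begin{proof}
Put $n=s+\ell-1$, so that $\sup\tau_nP\le s$. By Proposition~\ref{factor},
the natural map $P\to\tau_nP$ is homotopic to a composite of chain maps
$P\to Q\to\tau_nP$, where $Q$ is a projective resolution of an object of
$\X_n$. Since $(\tau_nP)_{n+1}=0$, the homotopy relation in degree $n$ shows
that the identity of $\cc_n(P)$ differs from the composite
$\cc_n(P)\to\cc_n(Q)\to\cc_n(P)$ by a map that factors through $P_{n-1}$.
So $\cc_n(P)$ is a direct summand of $\cc_n(Q)\oplus P_{n-1}$, which lies in
$\X$ by \eqref{syz}.
\end{proof}

For instance, suppose that $R$ is commutative Noetherian, $\X$ is a resolving
class of $R$-modules, and every perfect complex has $\X$-level at most
$\ell$, where $\ell\ge1$. Let $F$ be a resolution of a finitely generated
module $A$ by finitely generated free modules. Applying Corollary~\ref{gap}
to $0\to F_\ell\to\cdots\to F_0\to0$ with $s=0$ gives $\dim_\X A\le\ell-1$.
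For $\X=\G$, the Auslander--Bridger characterization of Gorenstein rings
\cite{AB} then shows that $R$ is Gorenstein of dimension at most $\ell-1$.
This recovers a theorem of Christensen, Kekkou, Lyle, Nason and Soto Levins
\cite{CKLNS}; see \cite{HMT} for a version with semidualizing modules.

\end{document}
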